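\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Ga}{\varGamma}
\newcommand{\Si}{\varSigma}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Dehn twists and the height jump of the Ceresa cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of R.~de Jong and F.~Shokrieh that
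identifies the height jump of the Ceresa cycle at an arbitrary stable curve
with the slope of its dual graph. We read off the jump from the action of
Dehn twists on a piecewise smooth model of the Abel-Jacobi map, and compare
the outcome with the slope by an integration by parts on the graph. No theta
functions or archimedean Arakelov invariants are needed. The argument
expresses the slope as a sum of squares, and thereby also reproves
Z.~Cinkir's theorem that the slope is non-negative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Fix an integer $g\geq 2$. R.~Hain and D.~Reed \cite{hr} attached to the
Ceresa cycle a hermitian line bundle $\bb$ on the moduli space $\mm_g$. Its
metric can be singular where several branches of the boundary of
$\overline{\mm}_g$ cross, and Hain \cite{hain} proposed to measure this by the
\emph{height jump}.

Let $p\in\overline{\mm}_g$ be the point given by a stable curve $C$. Write
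$G=(V,E)$ for the dual graph of $C$, and $\bq(v)$ for the geometric genus of
the component $v\in V$. The branches of the boundary at $p$ are indexed by
$E$. Given $m=(m_e)\in\zz_{>0}^E$, the number $j(p;m)$ compares the growth of
the metric along an arc through $p$ with orders of contact $m_e$ to its growth
along arcs transversal to the individual branches; see \S\ref{sec:jump}. These
numbers are the values of a rational function $j(p)\in\qq(x_e\mid e\in E)$.

\subsection{The slope of a polarized graph}
Giving each edge $e$ a length $m_e>0$ turns $G$ into a metric graph $\Ga$. Let
$\Ga_0$ be the union of the edges that are not bridges, and $\delta_0$ its
length. For $1\leq h\leq [g/2]$ let $\delta_h$ be the combined length of the
bridges that separate a part of genus $h$ from a part of genus $g-h$. The
\emph{slope} is
\begin{equation}\label{eq:slope}
 s(G,\bq;m)=(8g+4)\lambda-g\,\delta_0-\sum_{h=1}^{[g/2]}4h(g-h)\,\delta_h\,,
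\end{equation}
where $\lambda$ is the invariant of $(\Ga,\bq)$ defined by S.~Zhang
\cite{zhgs} and recalled in \eqref{eq:lambda}. The slope too is a rational
function of $m$, which we denote by $s(G,\bq)$.

\subsection{The work of de Jong and Shokrieh}
The main theorem of \cite{djs} reads as follows.

\begin{bigthm}[de Jong-Shokrieh]\label{thm:main}
For every $g\geq2$ and every $p\in\overline{\mm}_g$ one has $j(p)=s(G,\bq)$ in
$\qq(x_e\mid e\in E)$.
\end{bigthm}

The proof in \cite{djs} is analytic. The metric on $\bb$ is first expressed
through the Hodge metric and the archimedean $\lambda$-invariant
\cite{dj_second}. An identity of R.~Wilms \cite{wi} then reduces matters to
the Faltings delta-invariant, whose degeneration is the subject of
\cite{dj_stable}, and to an integral of the Riemann theta function, whose
degeneration is determined in \cite{djs} and in \cite{wi_deg}. Finally, a
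formula for the tropical moment of a tropical Jacobian \cite{djs_moment} leads
back to Zhang's graph invariants. This route also yields precise asymptotics
for each of the archimedean invariants involved, which we do not pursue.

\subsection{Aim of this paper}
We prove Theorem~\ref{thm:main} without any of these ingredients. From Hodge
theory we use only general facts that accompany the definition of the jump:
the growth rate of a height is determined by the local monodromy, and jumps
are non-negative. The second fact serves only to settle a sign. What remains
is a computation with Dehn twists and a computation on $\Ga$.

\subsection{The slope as a sum of squares}\label{sec:matrix}
The two computations meet in one matrix. Orient the edges of $\Ga$. We regard
a real $1$-cycle as the function on $\Ga$ whose value on an edge is the
coefficient of that edge, so that $H_1(\Ga,\rr)\subset L^2(\Ga)$. Let
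$\alpha_1,\ldots,\alpha_n$ be an orthonormal basis of $H_1(\Ga,\rr)$, and let
$r(x,y)$ be the effective resistance. For $x$ in the interior of an edge put
\[
 f_x(y)=\frac{\partial r(x,y)}{\partial x}\,,\qquad
 P_x=\Bigl(\int_\Ga f_x\,\alpha_i\,\alpha_j\,dy\Bigr)_{1\leq i,j\leq n}\,,
\]
and
\[
 M_x=P_x\oplus\bigoplus_{v\in V}f_x(v)\,\mathrm{Id}_{\bq(v)}\,,\qquad
 \sigma(x)=(g-1)\tr (M_x^2)-(\tr M_x)^2\,.
\]
As $g=n+\sum_v\bq(v)$, the matrix $M_x$ is real symmetric of size $g\times g$.

\begin{bigthm}\label{thm:squares}
One has $s(G,\bq;m)=\int_{\Ga_0}\sigma(x)\,dx$. For $x$ in the interior of an
edge of $\Ga_0$ the eigenvalues of $M_x$ have the form $0,t_1,\ldots,t_{g-1}$,
and
\[
 \sigma(x)=\sum_{i<j}(t_i-t_j)^2\,.
\]
\end{bigthm}

In particular the slope is non-negative. This was conjectured in \cite{zhgs}
and first proved by Z.~Cinkir \cite[Theorem~2.13]{ci}. To obtain
Theorem~\ref{thm:main} we show that the Dehn twist belonging to an edge $e$ of
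$\Ga_0$ contributes $\int_e\sigma(x)\,dx$ to the jump.

\subsection{An example}
Let $G$ have two vertices $v_1,v_2$ of genera $h$ and $g-h-1$, connected by
edges of lengths $m_1,m_2$. Here $P_x=0$, so the $t_i$ are $f_x(v_1)$, taken
$h$ times, and $f_x(v_2)$, taken $g-h-1$ times. These two values differ by
$2m_2/(m_1+m_2)$ on the first edge and by $2m_1/(m_1+m_2)$ on the second.
Hence
\[
 j(p;m_1,m_2)=4h(g-h-1)\,\frac{m_1m_2}{m_1+m_2}\,,
\]
as found by P.~Brosnan and G.~Pearlstein \cite[Theorem~241]{bp}.

\subsection{Relation with earlier work}
Closest to our method is the proof in \cite{bp} of the formula just displayed,
which also proceeds by monodromy and uses Johnson's homomorphism. Our argument
extends that strategy to all stable curves, and Proposition~\ref{prop:jump} is
a special case of their formula for the asymptotic height pairing. The step
that makes the extension possible is Proposition~\ref{prop:twist}: with our
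model of the Abel-Jacobi map, the linear equation that one has to solve in
order to evaluate the pairing is satisfied from the start.

Lemma~\ref{lem:monodromy} is a form of the known description of the monodromy
of the Ceresa cycle by the extended Johnson homomorphism
\cite{johnson,morita,hain_torelli}. For multitwists the resulting class was
studied by D.~Corey, J.~Ellenberg and W.~Li \cite{cel}; see also \cite{acm}.
The bivectors $\omega(f_x)$ of \S\ref{sec:monodromy} are graph analogues of
the forms that occur in the first variation of the harmonic volume, as in
N.~Kawazumi's work \cite{kaw}. The integration by parts in
Lemma~\ref{lem:parts} is in the spirit of Zhang's calculation of triple
pairings in \cite{zhgs}. Height jumps for sections of Jacobians were computed
by electrical networks in \cite{bhdj}. For general families of cycles,
Y.~Nakayama \cite{nak} has recently identified the growth rate of the
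archimedean height with Beilinson's local index; we do not use this result.

\subsection{Overview of the paper}
In \S\ref{sec:graphs} we derive Theorem~\ref{thm:squares} from the definition
of $\lambda$. In \S\ref{sec:monodromy} we determine the local monodromy of the
Ceresa cycle. In \S\ref{sec:jump} we express the height jump in terms of
monodromy, and in \S\ref{sec:proof} we deduce Theorem~\ref{thm:main}.

\section{Graphs and slopes}\label{sec:graphs}

This section contains the proof of Theorem~\ref{thm:squares}. All functions on
$\Ga$ are piecewise smooth, and $\delta$ is the total length of $\Ga$.

\subsection{Potential theory}
The Laplacian of a continuous function $F$ is the measure $\Delta F$ such that
$\int F_1\,\Delta F=\int F_1'F'\,dx$ for all continuous $F_1$. A function on
$\Ga$ is the derivative of a continuous function exactly when it is orthogonal
to $H_1(\Ga,\rr)$. The orthogonal projection onto $H_1(\Ga,\rr)$ has the
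integral kernel
\[
 k(x,y)=\sum_{i=1}^n\alpha_i(x)\alpha_i(y)\,.
\]
By Thomson's principle, $k(x,x)=1/(m_e+R_e)$ on the edge $e$, where
$R_e\in[0,\infty]$ is the resistance between the ends of $e$ after $e$ is
deleted. Zhang's admissible measure \cite[Lemma~3.7]{zhadm} is therefore the
probability measure
\begin{equation}\label{eq:mu}
 \mu=\frac1g\Bigl(k(x,x)\,dx+\sum_{v\in V}\bq(v)\,\delta_v\Bigr)\,.
\end{equation}
Its Green's function $g_\mu$ is symmetric and satisfies
$\Delta g_\mu(x,\cdot)=\delta_x-\mu$ and $\int g_\mu(x,\cdot)\,d\mu=0$. Writing
$\gamma(x)=g_\mu(x,x)$, we have
\begin{equation}\label{eq:r}
 r(x,y)=\gamma(x)+\gamma(y)-2g_\mu(x,y)\,,\qquad
 f_x(y)=\gamma'(x)-2\,\partial_xg_\mu(x,y)\,.
\end{equation}

\subsection{Zhang's invariants}
Let $K=\sum_v(\val(v)-2+2\bq(v))\,v$ be the canonical divisor. By definition
\cite{zhadm,zhgs},
\begin{equation}\label{eq:lambda}
\begin{gathered}
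 \varphi=-\frac\delta4+\frac14\int\gamma\,\bigl((10g+2)\mu-\delta_K\bigr)\,,
 \qquad
 \epsilon=\int\gamma\,\bigl((2g-2)\mu+\delta_K\bigr)\,,\\
 \lambda=\frac{g-1}{6(2g+1)}\,\varphi+\frac{\delta+\epsilon}{12}\,.
\end{gathered}
\end{equation}
We abbreviate
\[
 \bar\gamma=\int\gamma\,d\mu\,,\qquad D=\int\gamma'(x)^2\,dx\,,\qquad
 \tau=\bar\gamma+\frac D4\,.
\]
The characteristic property of $\mu$ is that $\gamma(x)+g_\mu(K,x)$ is
constant \cite[Theorem~3.2]{zhadm}. Thus $\Delta\gamma=(2g-2)\mu-\delta_K$,
whence $\int\gamma\,\delta_K=(2g-2)\bar\gamma-D$. It follows that
$\varphi=(2g+1)\bar\gamma-(\delta-D)/4$ and $\epsilon=4(g-1)\bar\gamma-D$, so
that
\begin{equation}\label{eq:lambda2}
 (8g+4)\lambda=(g-1)(4g+2)\,\bar\gamma+\frac{g+1}{2}\,(\delta-D)\,.
\end{equation}

\subsection{The derivative of the effective resistance}

\begin{lem}\label{lem:f}
Let $x$ range over the interiors of the edges.
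\begin{itemize}
\item[(i)] The function $f_x$ is continuous away from $x$, with derivative
$2k(x,\cdot)$. At $x$ it jumps from $1$ to $-1$.
\item[(ii)] The matrix $P_x$ annihilates the vector
$(\alpha_1(x),\ldots,\alpha_n(x))$.
\item[(iii)] For all $y,z\in\Ga$ we have
\[
 \int\bigl(f_x(y)-f_x(z)\bigr)^2dx=4\,r(y,z)\,,\qquad
 \int f_x(y)^2\,dx=4\tau\,.
\]
\end{itemize}
\end{lem}

\begin{proof}
Put $F=g_\mu(\cdot,y)-g_\mu(\cdot,z)$, so that $\Delta F=\delta_y-\delta_z$.
By \eqref{eq:r},
\begin{equation}\label{eq:F}
 f_x(y)-f_x(z)=-2F'(x)\,,\qquad r(y,z)=F(y)-F(z)=\int F'(x)^2\,dx\,.
\end{equation}
This is the first formula in (iii). Squaring the expression for $f_x(y)$ in
\eqref{eq:r} and integrating gives
$D-4(\gamma(y)-\bar\gamma)+4\gamma(y)=4\tau$, which is the second.

Let $\mathbf 1_{zy}$ be the signed indicator function of a path from $z$ to
$y$. The functions $F'$ and $\mathbf 1_{zy}$ have the same inner product
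$F_1(y)-F_1(z)$ with the derivative of any continuous $F_1$. So $F'$ is the
projection of $\mathbf 1_{zy}$ onto $H_1(\Ga,\rr)^\perp$:
\[
 F'(x)=\mathbf 1_{zy}(x)-\int_z^yk(x,w)\,dw\,.
\]
By \eqref{eq:F} this proves the first sentence of (i). It also shows that
$r(y,z)=|y-z|-k(y,y)(y-z)^2$ for $y,z$ inside one edge, which gives the
one-sided limits of $f_x$ at $x$.

By (i) the function $f_x^2$ extends continuously over $x$. Its derivative
$4f_x\,k(x,\cdot)$ is therefore orthogonal to every $\alpha_i$, and this is
(ii).
\end{proof}

\begin{lem}\label{lem:parts}
We have $\displaystyle\iint r(x,y)\,k(x,y)^2\,dx\,dy=\frac\delta4-\tau$.
\end{lem}

\begin{proof}
Fix $x$. The continuous function $f_x^2$ takes the value $1$ at $x$. By
Lemma~\ref{lem:f}(i) its Laplacian is $-8k(x,y)^2dy$ plus a multiple of
$\delta_x$; the vertices carry no mass because $k(x,\cdot)$ is a cycle. The
function $r(x,\cdot)$ vanishes at $x$, and its Laplacian is $\mu'-2\delta_x$,
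where $\mu'=\Delta\gamma+2\mu$ has total mass $2$ and does not depend on $x$.
The symmetry of $\Delta$ gives
\[
 -8\int r(x,y)\,k(x,y)^2\,dy=\int f_x(y)^2\,d\mu'(y)-2\,.
\]
By Lemma~\ref{lem:f}(iii), the integral of the right hand side over $x$ is
$8\tau-2\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:squares}}
From \eqref{eq:mu} and \eqref{eq:r} we get
$\tr M_x=g\int f_x\,d\mu=g\,\gamma'(x)$. Next,
$\tr(P_x^2)=\iint f_x(y)f_x(z)k(y,z)^2\,dy\,dz$ and
$\int k(y,z)^2\,dz=k(y,y)$, so
\[
 \tr(M_x^2)=g\int f_x^2\,d\mu
 -\frac12\iint\bigl(f_x(y)-f_x(z)\bigr)^2k(y,z)^2\,dy\,dz\,.
\]
By Lemmas~\ref{lem:f}(iii) and~\ref{lem:parts}, the integral of this over $x$
is $4g\tau-2(\delta/4-\tau)$. Hence
\begin{equation}\label{eq:total}
 \int_\Ga\sigma(x)\,dx=(g-1)\Bigl((4g+2)\tau-\frac\delta2\Bigr)-g^2D
 =(8g+4)\lambda-g\,\delta\,,
\end{equation}
where in the last step we substitute $\tau=\bar\gamma+D/4$ and use
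\eqref{eq:lambda2}.

Suppose that $x$ lies on a bridge whose two sides have genera $h$ and $g-h$.
Then $k(x,\cdot)=0$, so $f_x$ equals $1$ on one side of $x$ and $-1$ on the
other. The eigenvalues of $M_x$ are then $\pm1$, with multiplicities $h$ and
$g-h$, and
\[
 \sigma(x)=(g-1)g-(g-2h)^2=4h(g-h)-g\,.
\]
Subtracting the contribution of the bridges from \eqref{eq:total} and
comparing with \eqref{eq:slope}, we find
$\int_{\Ga_0}\sigma(x)\,dx=s(G,\bq;m)$.

If $x$ does not lie on a bridge, the vector in Lemma~\ref{lem:f}(ii) is
non-zero. Thus $M_x$ has real eigenvalues $0,t_1,\ldots,t_{g-1}$, and
$\sigma(x)=(g-1)\sum t_i^2-(\sum t_i)^2=\sum_{i<j}(t_i-t_j)^2$. \qed

\section{Monodromy of the Ceresa cycle}\label{sec:monodromy}

Let $\overline S$ be a small polydisk carrying the versal deformation of $C$,
and let $S\subset\overline S$ be the locus of smooth fibers. The complement of
$S$ is a union of coordinate hyperplanes indexed by $E$. In this section we
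compute the monodromy of the Ceresa cycle around these hyperplanes. All maps
are continuous and piecewise smooth.

\subsection{The normal function and its polarization}
Let $\Si$ be the fiber over a base point of $S$. Put $H=H_1(\Si,\rr)$, and
identify the Jacobian of $\Si$ with $J=H/H_1(\Si,\zz)$. Let
$\Theta\in\ext^2H$ be dual to the intersection pairing $y\cdot z$, and set
\[
 U=\ext^3H/(\Theta\wedge H)\,.
\]
On $\ext^dH$ we have the form
$\langle y_1\wedge\cdots\wedge y_d,z_1\wedge\cdots\wedge z_d\rangle
=\det(y_i\cdot z_j)$. Let $c\colon\ext^3H\to H$ be the contraction
$c(x\wedge y\wedge z)=(x\cdot y)z+(y\cdot z)x+(z\cdot x)y$. The polarization
of $U$ that defines $\bb$ is
\begin{equation}\label{eq:Q}
 Q(\xi,\xi')=(g-1)\langle\xi,\xi'\rangle-c(\xi)\cdot c(\xi')\,.
\end{equation}
In \cite[\S3]{hr} it is written as $\langle\iota\xi,\iota\xi'\rangle/(g-1)$
with $\iota\xi=(g-1)\xi-\Theta\wedge c(\xi)$, which expands to \eqref{eq:Q}.
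For $g=2$ one has $U=0$; this case needs no separate treatment.

The normal function of the Ceresa cycle is an extension of variations of mixed
Hodge structure on $S$. We write its real fiber at the base point as
\[
 0\longrightarrow U\longrightarrow\Ut\longrightarrow\rr\longrightarrow0\,.
\]
Let $u_0\colon\Si\to J$ be an Abel-Jacobi map. The affine space
$\Ut^1\subset\Ut$ lying over $1$ consists of the classes of real $3$-chains in
$J$ with boundary $u_0(\Si)-(-u_0)(\Si)$; see \cite[\S5]{hain}. Integrating
translation-invariant $3$-forms over such chains identifies $\Ut^1$ with $U$.
This identification does not respect the monodromy, and our task is to find
the discrepancy.

\subsection{The volume swept out by a homotopy}
Let $u,u'\colon\Si\to J$ induce the same symplectic automorphism of $H$. Since
$J$ is a torus there is a homotopy $w$ from $u$ to $u'$. Viewing $dw$ as an
$H$-valued $1$-form, we put
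\[
 \vol(u,u')=\frac16\int_{[0,1]\times\Si}dw\wedge dw\wedge dw\ \in\ U\,.
\]
This does not depend on $w$. Indeed, two homotopies glue to a map
$\rr/\zz\times\Si\to J$ homotopic to $(s,z)\mapsto sa+u(z)$ for some
$a\in H_1(\Si,\zz)$, and the volume of that map is $a\wedge\Theta$. Clearly
$\vol(u,u')+\vol(u',u'')=\vol(u,u'')$. If $\phi$ is an orientation preserving
diffeomorphism of $\Si$, inducing $T$ on $H$, $J$ and $U$, then
\[
 \vol(u\phi,u'\phi)=\vol(u,u')\,,\qquad \vol(Tu,Tu')=T\vol(u,u')\,.
\]

\begin{lem}\label{lem:monodromy}
Let $u\colon\Si\to J$ induce the identity on $H$. There is an element
$\zeta\in\Ut^1$ such that any loop in $S$ with geometric monodromy $\phi$
carries $\zeta$ to $\zeta+2\vol(Tu,u\phi)$, where $T=\phi_*$.
\end{lem}

\begin{proof}
Trivialize the family along the loop by diffeomorphisms from $\Si$ to the
fibers, starting with the identity and ending with $\phi$. This identifies all
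the Jacobians with $J$, the last identification being $T$. For base points
varying along a closed lift of the loop, the Abel-Jacobi maps form a homotopy
$w$ from $u_0$ to $T^{-1}u_0\phi$. A chain bounding the Ceresa cycle is
transported by adding the $3$-chain traced out by $w$ and subtracting the one
traced out by $-w$. Since $-1$ acts as $-1$ on $\ext^3H$, this adds
$2\vol(u_0,T^{-1}u_0\phi)$ to its volume. Under the identification
$\Ut^1\cong U$ the monodromy is therefore
\[
 \xi\longmapsto T\xi+2\vol(Tu_0,u_0\phi)\,.
\]
Take $\zeta=2\vol(u,u_0)$. Its image is
$2\vol(Tu,u_0\phi)=2\vol(Tu,u\phi)+\zeta$.
\end{proof}

\subsection{A model for the Abel-Jacobi map}\label{sec:model}
We now choose $u$ to suit the metric graph $\Ga$. The surface $\Si$ is glued
from compact surfaces with boundary $\Si_v$ of genus $\bq(v)$, for $v\in V$,
and cylinders $e\times\rr/\zz$, for $e\in E$. On each cylinder we use
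positively oriented coordinates $(y,\vartheta)$. Let $\pi\colon\Si\to\Ga$
collapse $\Si_v$ to $v$ and project each cylinder to its edge. Let $a_e\in H$
be the class of the circle $\{y\}\times\rr/\zz$ over $e$. It vanishes exactly
when $e$ is a bridge. As the boundary of each $\Si_v$ is null-homologous,
$(a_e)_{e\in E}$ is a $1$-cycle on $\Ga$ with coefficients in $H$.

Choose closed $1$-forms representing a symplectic basis of $H^1(\Si,\rr)$, as
follows:
\begin{itemize}
\item[(a)] the forms $\pi^*(\alpha_i\,dy)$, for $i=1,\ldots,n$;
\item[(b)] for each $v$, a symplectic system of $2\bq(v)$ forms supported in
the interior of $\Si_v$;
\item[(c)] forms $\beta_1,\ldots,\beta_n$ completing the symplectic basis,
with $\int_\Si\pi^*(\alpha_i\,dy)\wedge\beta_j=\delta_{ij}$.
\end{itemize}
Step (c) is possible because the classes in (a) are linearly independent, span
an isotropic subspace, and are orthogonal to those in (b). After adding an
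exact form we may assume that on each cylinder $\beta_j$ is a constant
multiple of $d\vartheta$. The constants are the periods of $\beta_j$ over the
$a_e$, so they form a cycle on $\Ga$, and by (c) this cycle is $\alpha_j$.
Thus $\beta_j=\alpha_j\,d\vartheta$ on the cylinders.

Integrating the chosen forms from a base point defines a map
$u\colon\Si\to J$ that induces the identity on $H$. The forms have constant
coefficients on the cylinder over $e$, so there
\begin{equation}\label{eq:rotate}
 u(y,\vartheta+t)=u(y,\vartheta)+t\,a_e\,.
\end{equation}
For a bounded function $f$ on $\Ga$ we put
\[
 \omega(f)=\frac12\int_\Si(f\circ\pi)\,du\wedge du\ \in\ \ext^2H\,.
\]
As an alternating form on $H^1(\Si,\rr)$, it takes the value
$\int_\Si(f\circ\pi)\,\beta\wedge\beta'$ on any two of the chosen forms
$\beta,\beta'$. In particular $\omega(1)=\Theta$.

\subsection{Dehn twists}
Let $\chi_e\colon\Ga\to\rr/\zz$ vanish outside a compact part of the interior
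of $e$, and increase smoothly by $1$ along $e$. The geometric monodromy around
the hyperplane indexed by $e$ is the Dehn twist
$\phi_e(y,\vartheta)=(y,\vartheta-\chi_e(y))$. We write $T_e$ for the
monodromy on $H$, $J$, $U$ and $\Ut$. On $H$ it is
\[
 T_ez=z-\eta_e(z)\,a_e\,,
\]
where $\eta_e(z)=z\cdot a_e$ is the coefficient of $e$ in the cycle $\pi_*z$.
The class $\eta_e\in H^1(\Si,\zz)$ is represented by $\pi^*d\chi_e$. For $x$
inside $e$ it is also represented by
\begin{equation}\label{eq:eta}
 \pi^*\bigl(k(x,y)\,dy\bigr)=\sum_i\alpha_i(x)\,\pi^*(\alpha_i\,dy)\,,
\end{equation}
since $\int k(x,y)\alpha(y)\,dy=\alpha(x)$ for every cycle $\alpha$.

Let $\zeta\in\Ut^1$ be the element that Lemma~\ref{lem:monodromy} attaches to
our map $u$, and put $\xi_e=T_e\zeta-\zeta\in U$.

\begin{prop}\label{prop:twist}
For every $x$ in the interior of $e$ we have $\xi_e=a_e\wedge\omega(f_x)$ in
$U$. Moreover $\sum_{e\in E}m_e\,\xi_e=0$.
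\end{prop}

\begin{proof}
View $\eta_e$ as a homomorphism $J\to\rr/\zz$. By construction of $u$, the
differential of $\eta_e\circ u$ is the form \eqref{eq:eta}. The function
$k(x,\cdot)-\chi_e'$ is orthogonal to all cycles, hence has a continuous
primitive $\psi\colon\Ga\to\rr$. For a suitable constant of integration,
\eqref{eq:rotate} gives
\[
 u\phi_e-T_eu=(\eta_e\circ u-\chi_e\circ\pi)\,a_e=(\psi\circ\pi)\,a_e\,.
\]
So $w=T_eu+s\,(\psi\circ\pi)\,a_e$, for $0\leq s\leq1$, is a homotopy from
$T_eu$ to $u\phi_e$. Its derivative in $s$ is $(\psi\circ\pi)\,a_e$, and its
differential along $\Si$ agrees with $du$ modulo $a_e$. Therefore
\[
 \xi_e=2\vol(T_eu,u\phi_e)=a_e\wedge\omega(2\psi)\,.
\]
By Lemma~\ref{lem:f}(i) the function $f_x-2\psi$ has derivative $2\chi_e'$ and
a single jump, of size $-2$, at $x$. It is thus the sum of a constant and a
function vanishing outside the interior of $e$. Neither summand contributes to
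$a_e\wedge\omega(\,\cdot\,)$: we have $a_e\wedge\Theta=0$ in $U$, and
$a_e\wedge du\wedge du=0$ on the cylinder over $e$ by \eqref{eq:rotate}. This
proves the first assertion.

Write $a(x)=a_e$ for $x\in e$. Averaging the first assertion over each edge,
we obtain
\[
 \sum_em_e\,\xi_e=\int_\Ga a(x)\wedge\omega(f_x)\,dx
 =\frac12\int_{z\in\Si}\Bigl(\int_\Ga a(x)\,
 \frac{\partial r(x,\pi(z))}{\partial x}\,dx\Bigr)\wedge du\wedge du\,.
\]
The inner integral pairs a cycle with the derivative of a continuous function,
so it is zero.
\end{proof}

\begin{lem}\label{lem:trace}
Let $x$ lie in the interior of an edge $e$ that is not a bridge. There exists
$l_e\in U$ with $(T_e-1)\,l_e=\xi_e$ and $Q(\xi_e,l_e)=\sigma(x)$.
\end{lem}

\begin{proof}
Put $\omega=\omega(f_x)$. On the basis (a), (b), (c) the alternating forms
$\Theta$ and $\omega$ have the matrices
\[
 \Theta=\begin{pmatrix}0&0&\mathrm{Id}\\0&\bigoplus_v\Theta_v&0\\
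 -\mathrm{Id}&0&0\end{pmatrix},\qquad
 \omega=\begin{pmatrix}0&0&P_x\\0&\bigoplus_vf_x(v)\Theta_v&*\\
 -P_x&*&*\end{pmatrix},
\]
with $\Theta_v$ the standard symplectic matrix of size $2\bq(v)$. Hence
$\Theta^{-1}\omega$ is block triangular, with diagonal blocks $P_x$,
$\bigoplus_vf_x(v)\,\mathrm{Id}_{2\bq(v)}$ and $P_x$. Its eigenvalues are
those of $M_x$, each taken twice. One checks on decomposable elements of
$\ext^2H$ that
$\langle\omega_1,\omega_2\rangle
=\frac12\tr(\Theta^{-1}\omega_1\Theta^{-1}\omega_2)$ and
$\langle\Theta,y\wedge z\rangle=y\cdot z$. The first of these identities gives
\begin{equation}\label{eq:traces}
 \langle\omega,\omega\rangle=\tr(M_x^2)\,,\qquad
 \langle\Theta,\omega\rangle=\tr M_x\,.
\end{equation}

By \eqref{eq:eta} and Lemma~\ref{lem:f}(ii) we have $\omega(\eta_e,\cdot)=0$,
which means that $\omega\in\ext^2(a_e^\perp)$. In particular $T_e$ fixes
$\omega$. Choose $b\in H$ with $a_e\cdot b=1$, and put $l_e=b\wedge\omega$. As
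$T_eb=b+a_e$, we get $(T_e-1)\,l_e=a_e\wedge\omega=\xi_e$. From
$\omega\in\ext^2(a_e^\perp)$ and the definitions of $\langle\,,\rangle$ and
$c$ we also get
\[
 \langle a_e\wedge\omega,b\wedge\omega\rangle=\langle\omega,\omega\rangle\,,
 \quad c(a_e\wedge\omega)=\langle\Theta,\omega\rangle\,a_e\,,\quad
 c(b\wedge\omega)\in\langle\Theta,\omega\rangle\,b+a_e^\perp\,.
\]
By \eqref{eq:Q} and \eqref{eq:traces} it follows that
$Q(\xi_e,l_e)=(g-1)\langle\omega,\omega\rangle-\langle\Theta,\omega\rangle^2
=\sigma(x)$.
\end{proof}

\section{Jumps in the archimedean height}\label{sec:jump}

Nothing in this section is special to the Ceresa cycle. The statements hold
for any admissible normal function on $S$ with values in a polarized variation
of weight $-1$ with unipotent monodromy.

\subsection{Definition of the height jump}
A nowhere vanishing section of $\bb$ over $S$ is a biextension variation
$\mathcal V$. Its real fiber $B$ has weight graded pieces $\rr$, $U$,
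$\rr(1)$. The quotient $B/W_{-2}B$ is $\Ut$, and $W_{-1}B$ is the dual of
$\Ut$, where $U$ is identified with its dual by $Q$; see \cite[\S7]{hr}. These
identifications respect the monodromy. Let $1^\vee$ be the distinguished
generator of $W_{-2}B$.

By \cite[Theorem~81]{bp} an admissible $\mathcal V$ exists, and we fix one.
Along a holomorphic arc in $\overline S$ with parameter $t$ that lies in $S$
for $t\neq0$, one has
\[
 -\log\|\mathcal V\|_\bb=-\rho\log|t|+O(1)
\]
for some $\rho\in\qq$. Write $\rho(m)$ for this coefficient when the arc
passes through $p$ with orders of contact $m\in\zz_{>0}^E$. Write $\rho_e$ for
it when the arc is transversal to the hyperplane $e$ and misses the others.
The height jump is
\[
 j(p;m)=\sum_{e\in E}m_e\rho_e-\rho(m)\,.
\]

\subsection{The jump in terms of monodromy}
Let $N_e$ denote the logarithm of the monodromy around the hyperplane $e$, on
$B$ and on its subquotients. The two kinds of arcs above have monodromy
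logarithms $N(m)=\sum_em_eN_e$ and $N_e$. We use the following two results.
\begin{itemize}
\item[(i)] (\cite[Theorem~5.19]{pe}; see also \cite[Remark~20]{bp}.) Let $N$
be the monodromy logarithm of an arc. If $\hat\zeta\in B$ lifts
$1\in B/W_{-1}B$ and $N\hat\zeta\in W_{-2}B$, then $N\hat\zeta=\rho\,1^\vee$.
\item[(ii)] (\cite[Corollary~13 and Theorem~22]{bp}, or
\cite[Theorem~1.4]{bghdj}.) One has $j(p;m)\geq0$.
\end{itemize}
In \cite{bp}, item (i) is stated for rational lifts, together with the
existence of an $N$-stable complement of $W_{-2}B$ in $W_{-1}B$. The latter
gives $N(W_{-1}B)\cap W_{-2}B=0$, so all real lifts as in (i) yield the same
value.

\begin{prop}\label{prop:jump}
Let $\zeta\in\Ut^1$ satisfy $N(m)\zeta=0$, and let $l_e\in U$ satisfy
$N_el_e=N_e\zeta$ for each $e\in E$. Then
\[
 j(p;m)=\Bigl|\sum_{e\in E}m_e\,Q(N_e\zeta,l_e)\Bigr|\,.
\]
\end{prop}

\begin{proof}
The duality between $W_{-1}B$ and $\Ut$ is a monodromy invariant pairing
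$[\,,]$, which we normalize by $[1^\vee,\zeta]=1$. For $l,l'\in U$ and a lift
$\hat l\in W_{-1}B$ of $l$ we then have $[\hat l,l']=\pm Q(l',l)$, with a fixed
sign that depends on conventions. Lift $\zeta$ and $l_e$ to elements
$\hat\zeta$ and $\hat l_e$ of $B$. We apply (i) to $N(m)$ and $\hat\zeta$, and
to $N_e$ and $\hat\zeta-\hat l_e$. This gives
\[
 \rho(m)=\sum_em_e\,[N_e\hat\zeta,\zeta]\,,\qquad
 \rho_e=[N_e(\hat\zeta-\hat l_e),\zeta]
 =[N_e\hat\zeta,\zeta]+[\hat l_e,N_e\zeta]\,.
\]
Hence $j(p;m)=\pm\sum_em_e\,Q(N_e\zeta,l_e)$, and (ii) finishes the proof.
\end{proof}

\section{Equality of height jump and slope}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m\in\zz_{>0}^E$, let $\Ga$ be the resulting metric graph, and let $\zeta$
and $\xi_e$ be as in Proposition~\ref{prop:twist}. By that proposition and the
formula for $T_e$ on $H$, the operator $T_e-1$ maps $\Ut$ into the image of
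$a_e\wedge\ext^2H$ in $U$. It also annihilates this image. Thus $N_e=T_e-1$ on
$\Ut$, and
\[
 N_e\zeta=\xi_e\,,\qquad N(m)\zeta=\sum_em_e\,\xi_e=0\,.
\]
If $e$ is a bridge, then $a_e=0$, so $\xi_e=0$ and we take $l_e=0$. Otherwise
we pick a point $y_e$ inside $e$ and take $l_e$ from Lemma~\ref{lem:trace}.
Since $\sigma(y_e)\geq0$ by Theorem~\ref{thm:squares},
Proposition~\ref{prop:jump} gives
\[
 j(p;m)=\sum_{e\subset\Ga_0}m_e\,\sigma(y_e)\,.
\]
This holds for every choice of the points $y_e$. Averaging over these choices
and using Theorem~\ref{thm:squares} again, we conclude that
\[
 j(p;m)=\int_{\Ga_0}\sigma(x)\,dx=s(G,\bq;m)\,.
\]
The rational functions $j(p)$ and $s(G,\bq)$ agree on the Zariski dense set
$\zz_{>0}^E$, and hence are equal.
\end{proof}

\end{document}
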